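\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Lg}{\mathcal{L}_\gamma}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\title[Sharp Liouville theorems modulo polynomials]{Non-local heat equations modulo polynomials:\\ sharp and one-sided Liouville theorems}
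\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We strengthen the Liouville theorem of Dipierro, Savin, Valdinoci and Villa for the fractional heat equation modulo polynomials. Their pointwise polynomial bound is replaced by a subexponential bound on a weighted integral, along one sequence of times. For equations modulo space-time polynomials, only the negative part of the solution has to be controlled. The two-sided result holds for L\'evy operators whose kernels have decay $|y|^{-n-2s}$ and regularity $C^\gamma$ at infinity. For $n\ge2$ and $\gamma\notin\N$, we show that a growth rate $G(|x|)$ is admissible in this class exactly when $\int^{\infty}G(r)\,r^{-1-2s-\gamma}\,dr<+\infty$. The counterexamples are stationary, and come from a symmetric stable operator arbitrarily close to the fractional Laplacian.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
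\tableofcontents

\section{Introduction}

This paper identifies the growth conditions under which an ancient solution of a non-local heat equation, understood up to polynomials, must be a polynomial.

For $s\in(0,1)$, the integral
\[
(-\Delta)^su(x)=c_{n,s}\,\mathrm{p.v.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy
\]
diverges at infinity if $u$ grows like $|x|^{2s}$. Dipierro, Savin and Valdinoci~\cite{DSV19} gave it a meaning for functions of higher growth: one truncates $u$, and subtracts a polynomial of degree at most $k-1$ before removing the truncation. Together with Villa~\cite{DSVV}, they recently carried this construction over to the equation
\begin{equation}\label{heat}
\partial_tu+(-\Delta)^su=0\quad\text{in }(-\infty,0]\times\R^n .
\end{equation}
Their aim was to answer a question of Felix Otto: is a solution with polynomial growth of a parabolic equation modulo space-time polynomials itself a space-time polynomial? Let $d(k,s)$ be the largest integer smaller than $k+2s$, and assume that
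\begin{equation}\label{old}
\sup_{(-R^{2s},0]\times B_R}|u|\le CR^{d(k,s)}\quad\text{for all }R>0.
\end{equation}
By~\cite[Theorems 2.10 and 2.14]{DSVV}, a solution of~\eqref{heat} modulo $k$ is then a polynomial in $x$. It is a polynomial in $(t,x)$ if the subtracted terms are.

Some restriction on the growth is unavoidable.

\begin{example}\label{ex}
For every $\xi\ne0$, the function $e^{-|\xi|^{2s}t}\cos(\xi\cdot x)$ solves~\eqref{heat}. As $t\to-\infty$, its positive and negative parts grow exponentially, at a rate which is arbitrarily small if $\xi$ is small.
\end{example}

We prove that exponential growth is the only obstruction, and we find how much regularity of the kernel the result requires.
\begin{enumerate}[i)]
\item Condition~\eqref{old} can be replaced by {\bf subexponential growth} of a weighted $L^1$ norm along a sequence of times. This holds for L\'evy operators whose kernel is of class $C^\gamma$ at infinity, with no condition on the small jumps (Theorem~\ref{th:main}).
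\item For~\eqref{heat} modulo space-time polynomials, a {\bf one-sided bound} is enough. For instance, non-negative solutions are polynomials, with no assumption on their size as $t\to-\infty$ (Theorem~\ref{th:one}).
\item The spatial growth allowed in i) is {\bf optimal}, and is described by an integral test (Theorem~\ref{th:counter} and Corollary~\ref{cor:test}). In particular, the answer to Otto's question is negative for some symmetric stable operators with H\"older continuous kernels.
\end{enumerate}

Let us compare these statements with earlier work. For stable operators and growth $|x|^\beta$ with $\beta<2s$, Liouville theorems are due to Ros-Oton and Serra~\cite{RS} and, under polynomial growth in time, to Fern\'andez-Real and Ros-Oton~\cite{FR}. Stationary equations up to polynomials with general kernels appear in~\cite{AR,DDV,RW}. Stationary Liouville theorems for L\'evy operators were proved in~\cite{FW,Ku,BSS,GK}; see also~\cite{Lee} for smooth symbols acting modulo polynomials. Positive solutions of non-local heat equations in the usual sense are the subject of the Widder theory in~\cite{BPSV,GQSV}, and for the classical heat equation we refer to~\cite{LZ,Mo}.

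The closest results to i) and iii) are those of Grzywny and Kwa\'snicki~\cite{GK}. They trade regularity of the symbol against growth of the solution. They also construct a L\'evy operator with a non-constant harmonic function which is $o(|x|^\varepsilon)$ for all $\varepsilon>0$. By~\cite{RS}, such an operator cannot be symmetric stable. We are not aware of an earlier counterexample for a uniformly elliptic stable operator, nor of a one-sided Liouville theorem for~\eqref{heat} modulo polynomials.

Several ideas are borrowed. The use of weighted convolution algebras comes from~\cite{BSS,GK}. We replace Wiener's lemma, on which those papers rely, by a decay estimate for the semigroup, based on a convolution inequality of the type used in~\cite{Br}. In the counterexample, errors are cancelled by placing mass further and further away, as in~\cite{GK}. The density step is in the spirit of~\cite{DSV17}, and resonance between oscillating kernels and oscillating data was used by Serra~\cite{Se} to disprove Schauder estimates for rough kernels. No result of~\cite{DSVV} is used in the proofs.

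\section{Notation and main results}

We fix $s\in(0,1)$ and write $\N=\{0,1,\dots\}$, $\jp{x}:=(1+|x|^2)^{1/2}$, $(f,g):=\int_{\R^n}fg$ and $\hat f(\xi):=\int e^{-i\xi\cdot x}f(x)\,dx$. Polynomials of negative degree are zero. We set $Q_M:=(-M^{2s},0)\times B_M$ and $Q_\infty:=(-\infty,0]\times\R^n$. For $\gamma\ge0$, let
\[
d\omega_\gamma:=\jp{x}^{-n-2s-\gamma}\,dx,\qquad \norm{v}_\gamma:=\int_{\R^n}|v|\,d\omega_\gamma,\qquad [v]_\gamma:=\inf_{P\text{ polynomial}}\norm{v-P}_\gamma,
\]
and
\[
V_\gamma:=C(Q_\infty)\cap C\big((-\infty,0];L^1(d\omega_\gamma)\big).
\]
Membership in $V_\gamma$ says nothing about the size of $u(t)=u(t,\cdot)$ as $t\to-\infty$.

A L\'evy operator is an operator of the form
\[
Lv(x)=-\operatorname{tr}(AD^2v(x))-b\cdot\nabla v(x)+\int\big(v(x)-v(x+y)+\chi_{B_1}(y)\,y\cdot\nabla v(x)\big)\,d\nu(y),
\]
where $A\ge0$, $b\in\R^n$, and $\nu\ge0$ satisfies $\int\min\{1,|y|^2\}\,d\nu<+\infty$. Its symbol $\psi$, defined by $Le^{i\xi\cdot x}=\psi(\xi)e^{i\xi\cdot x}$, is continuous and vanishes at $0$. The adjoint $L^*$ has symbol $\psi(-\xi)=\overline{\psi(\xi)}$. Our ellipticity condition is
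\begin{equation}\label{ell}
\re\psi(\xi)>0\quad\text{for all }\xi\ne0.
\end{equation}
We write $L\in\Lg$ if, in $\{|y|>1\}$, the measure $\nu$ has a density $K$ such that
\begin{equation}\label{K}
\sup_{r\ge1}\,r^{n+2s}\norm{K(r\,\cdot)}_{C^\gamma(B_4\setminus\overline B_1)}<+\infty .
\end{equation}
In~\eqref{K}, $C^0$ stands for $L^\infty$, and $C^{j+\theta}$ for $C^{j,\theta}$ when $j\in\N$ and $\theta\in(0,1]$. No symmetry or homogeneity is required, and~\eqref{ell} is automatic if $K\not\equiv0$. The fractional Laplacian belongs to $\Lg$ for every $\gamma$.

A family of cut-offs consists of measurable functions $\eta_R:\R^n\to[0,1]$ equal to $1$ in $B_R$ and to $0$ outside $B_{2R}$. We call it \emph{standard} if $\eta_R(x)=\eta(|x|-R)$, with $\eta=1$ in $(-\infty,0)$ and $\eta=0$ in $[1,+\infty)$. This includes $\chi_{B_R}$ and the usual smooth choices.

\begin{definition}[Caloric functions modulo $k$]\label{def}
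Let $k\in\N$, and fix a family of cut-offs. A function $u\in C(Q_\infty)$ is \emph{$L$-caloric modulo $k$} if, for every $M\ge1$ and all large $R$,
\[
\partial_t(\eta_Ru)+L(\eta_Ru)=f_R+P_R\quad\text{in }Q_M
\]
in the sense of distributions. Here $f_R\in C(Q_M)$ tends to $0$ pointwise as $R\to+\infty$, and $P_R$ is a polynomial in $x$ of degree at most $k-1$ with coefficients continuous in $t$.

If $P_R$ is a polynomial in $(t,x)$ of total degree at most $k-1$, we say that $u$ is $L$-caloric \emph{strongly} modulo $k$. When $L=(-\Delta)^s$ we write $s$-caloric.
\end{definition}

This is the notion of~\cite{DSVV}, without the H\"older conditions in time imposed there. That paper uses viscosity solutions. Under the customary assumption that the right-hand sides are continuous, these are distributional solutions (see Appendix~\ref{app}).

\begin{theorem}[Liouville theorem under subexponential growth]\label{th:main}
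Let $k\in\N$ and $\gamma\ge0$, and let $L\in\Lg$ satisfy~\eqref{ell}. Suppose that $u\in V_\gamma$ is $L$-caloric modulo $k$ and that
\begin{equation}\label{sub}
\liminf_{t\to-\infty}\frac{\log\big(1+[u(t)]_\gamma\big)}{|t|}=0.
\end{equation}
Then $u$ is a polynomial in $x$ of degree less than $2s+\gamma$, with coefficients of class $C^1$ for $t<0$.

If $u$ is $L$-caloric strongly modulo $k$, then it is a polynomial in $(t,x)$.
\end{theorem}

Condition~\eqref{old} gives $\norm{u(t)}_k\le C(1+|t|)^{d(k,s)/(2s)}$, and is thus much stronger than~\eqref{sub} with $\gamma=k$. Moreover, $k$ and $\gamma$ are unrelated in Theorem~\ref{th:main}. For the fractional Laplacian, any polynomial growth in space is therefore allowed, whatever $k$ is.

The solutions $\re e^{i\xi\cdot x-\psi(\xi)t}$ show that~\eqref{ell} is necessary. Since $\psi(\xi)\to0$ as $\xi\to0$, they also show that no positive exponential rate can be allowed in~\eqref{sub}.

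The proof is in Section~\ref{sec:main}. Its core also applies to singular L\'evy measures, see Corollary~\ref{cor:sing}. Our second result only involves the negative part $u^-:=\max\{-u,0\}$.

\begin{theorem}[One-sided Liouville theorem]\label{th:one}
Let $k\in\N$ and $\gamma\ge0$. Suppose that $u\in V_\gamma$ is $s$-caloric strongly modulo $k$, with standard cut-offs, and that
\begin{equation}\label{one}
\liminf_{t\to-\infty}\frac{\log\big(1+\norm{u^-(t)}_\gamma\big)}{|t|}=0.
\end{equation}
Then $u$ is a polynomial in $(t,x)$.
\end{theorem}

By Example~\ref{ex}, the rate in~\eqref{one} is optimal. The word ``strongly'' cannot be dropped, because $e^{-t}(1+\cos x_1)$ is non-negative and $s$-caloric modulo $1$. Theorem~\ref{th:one} is proved in Section~\ref{sec:one}, together with the following classification.

\begin{cor}[Classification of $s$-caloric functions]\label{cor:class}
Let $\gamma=k\in\N$ and $u\in V_k$. Below, $H$ denotes a polynomial in $x$ of degree at most $d(k,s)$.
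\begin{enumerate}[i)]
\item $u$ is $s$-caloric modulo $k$ and satisfies~\eqref{sub} if and only if
\[
u(t,x)=H(x)+\sum_{|\alpha|\le k-1}c_\alpha(t)x^\alpha,\qquad\text{with }c_\alpha\in C^1((-\infty,0)).
\]
\item $u$ is $s$-caloric strongly modulo $k$ and satisfies~\eqref{sub} if and only if $u=H+P$, where $P$ is a polynomial in $(t,x)$ of total degree at most $k$. For standard cut-offs, \eqref{sub} may be replaced by~\eqref{one}.
\end{enumerate}
\end{cor}

\begin{rem}
The list in i) differs from that of~\cite[Theorem 2.10]{DSVV} in two respects. First, the coefficients of degree at least $k$ must be constant, a restriction which is needed for the converse implication. Second, $C^1$ cannot be upgraded to a H\"older class by requiring more regularity of $P_R$. Indeed, one can mollify $P_R$ in time and move the error into $f_R$.
\end{rem}

We turn to the growth in space. Let $n\ge2$, $\gamma\in(0,+\infty)\setminus\N$ and $0<\varepsilon\le(2^\gamma-1)/2$, and set
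\begin{equation}\label{W}
K(y):=\frac1{|y|^{n+2s}}\bigg(1+\varepsilon\sum_{j\ge1}2^{-j\gamma}\cos\Big(2^j\frac{y_n^2}{|y|^2}\Big)\bigg),\qquad
Lv(x):=\mathrm{p.v.}\int\big(v(x)-v(y)\big)K(y-x)\,dy.
\end{equation}
This kernel is even and homogeneous, and $\frac12\le|y|^{n+2s}K(y)\le\frac32$. The Weierstrass function $\sum_j2^{-j\gamma}\cos(2^j\sigma)$ is of class $C^\gamma$, so $L\in\Lg$. Also, $K\to1$ in $C^\gamma(\partial B_1)$ as $\varepsilon\to0$.

\begin{theorem}[Failure of the Liouville theorem]\label{th:counter}
Let $L$ be as in~\eqref{W}, and let $G:[0,+\infty)\to(0,+\infty)$ be non-decreasing, with
\[
\int_1^{+\infty}\frac{G(r)}{r^{1+2s+\gamma}}\,dr=+\infty .
\]
Then there is $u\in C^\infty(\R^n)$, not a polynomial, such that
\begin{enumerate}[i)]
\item $|u(x)|\le G(|x|)$ for all $x$, and $u(x)=o(|x|^{2s+\gamma})$ as $|x|\to+\infty$;
\item $L(\chi_{B_{2^j}}u)\to0$ locally uniformly as $j\to+\infty$;
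\item as a time-independent function, $u$ is $L$-caloric strongly modulo $k$, for every integer $k>\gamma$ and every family of cut-offs.
\end{enumerate}
\end{theorem}

The construction is in Section~\ref{sec:counter}. Note that $u\in V_k$ for $k>\gamma$, so $u$ has the integrability required in~\cite{DSV19,DSVV}. Theorems~\ref{th:main} and~\ref{th:counter} give at once the following criterion.

\begin{cor}[Integral test]\label{cor:test}
Let $n\ge2$ and $\gamma\in(0,+\infty)\setminus\N$. Let $k>\gamma$ be an integer, and let $G$ be positive and non-decreasing. The following are equivalent:
\begin{enumerate}[i)]
\item $\int_1^{+\infty}G(r)\,r^{-1-2s-\gamma}\,dr<+\infty$;
\item for every $L\in\Lg$ satisfying~\eqref{ell}, every function which is $L$-caloric strongly modulo $k$ and bounded in absolute value by $(1+|t|)^NG(|x|)$, for some $N$, is a polynomial in $(t,x)$.
\end{enumerate}
\end{cor}

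In particular, in this range of parameters, the spatial growth $R^{d(k,s)}$ of~\eqref{old} forces rigidity for all $C^\gamma$ kernels if and only if $\gamma>d(k,s)-2s$.

\section{Preliminaries}

For $j\in\N$, let $\D_j$ be the space of $\zeta\in C_c^\infty(\R^n)$ such that $(x^\alpha,\zeta)=0$ whenever $|\alpha|\le j-1$.

\begin{lemma}\label{lem:ker}
Let $L\in\Lg$, $j\in\N$ and $M\ge1$. For $|y|\ge4M$ there is a polynomial $\Pi_y$ of degree at most $j-1$ such that
\begin{equation}\label{taylor}
|K(y-x)-\Pi_y(x)|\le C|y|^{-n-2s-\min\{j,\gamma\}}\quad\text{for }x\in B_M .
\end{equation}
If $\zeta\in\D_j$, then
\begin{equation}\label{decay}
|L^*\zeta(y)|\le C\jp{y}^{-n-2s-\min\{j,\gamma\}},
\end{equation}
and
\begin{equation}\label{mom}
(x^\alpha,L^*\zeta)=0\quad\text{if $|\alpha|\le j$ and $|\alpha|<2s+\gamma$,}
\end{equation}
the integral being absolutely convergent. For $L=(-\Delta)^s$, the identity in~\eqref{mom} holds whenever $|\alpha|<j+2s$.
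\end{lemma}

\begin{proof}
Let $\Pi_y$ be the Taylor polynomial at $0$ of $x\mapsto K(y-x)$, of degree $\lceil\min\{j,\gamma\}\rceil-1$. Then~\eqref{taylor} follows from~\eqref{K} with $r=|y|/2$. The function $L^*\zeta$ is bounded, and $L^*\zeta(y)=-\int\zeta(x)K(y-x)\,dx$ for large $|y|$. This gives~\eqref{decay}.

For the stated values of $\alpha$, \eqref{decay} shows that $\jp{x}^{|\alpha|}L^*\zeta\in L^1$. Hence the Fourier transform $\psi(-\xi)\hat\zeta(\xi)$ is of class $C^{|\alpha|}$. At the origin it is $o(|\xi|^j)$, and it is $O(|\xi|^{j+2s})$ for the fractional Laplacian. In both cases, its derivatives of order $|\alpha|$ vanish at $0$.
\end{proof}

Next, we put Definition~\ref{def} in weak form.

\begin{lemma}\label{lem:weak}
Let $L\in\Lg$, and let $u\in V_\gamma$ be $L$-caloric modulo $k$. If $\zeta\in C_c^\infty(B_M)$, then $(u(t),\zeta)$ is of class $C^1$ in $(-M^{2s},0)$ and, for each $t$ in this interval,
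\begin{equation}\label{star}
\lim_{R\to+\infty}\Big(\frac d{dt}(u(t),\zeta)+(u(t),\eta_RL^*\zeta)-(P_R(t),\zeta)\Big)=0.
\end{equation}
Moreover, if $\ell\ge\max\{k,\gamma\}$ is an integer, then
\begin{equation}\label{weak}
\frac d{dt}(u(t),\zeta)=-(u(t),L^*\zeta)\quad\text{for all $\zeta\in\D_\ell$ and $t<0$.}
\end{equation}
\end{lemma}

\begin{proof}
Testing the equation, we find
\[
\frac d{dt}(u,\zeta)=-(u,\eta_RL^*\zeta)+(f_R+P_R,\zeta),
\]
and the right-hand side is continuous in $t$. To obtain~\eqref{star}, we show that $f_R(t,\cdot)\to0$ uniformly in $B_M$ for each fixed $t$.

Fix a large $R_0\ge4M$. For $R\ge R_0$,
\[
f_R+P_R-f_{R_0}-P_{R_0}=-\int(\eta_R-\eta_{R_0})(y)\,u(t,y)K(y-x)\,dy .
\]
This holds at every point of $Q_M$, since both sides are continuous. We use~\eqref{taylor} with $j=\ell$, and the fact that $u(t)\in L^1(d\omega_\gamma)$. It follows that $f_R(t,\cdot)$ is the sum of a polynomial of degree at most $\ell-1$ and of a function which converges uniformly in $B_M$. The polynomials then converge pointwise in $B_M$, and so uniformly, because their degree is bounded. This proves~\eqref{star}.

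If $\zeta\in\D_\ell$, then $(P_R,\zeta)=0$, and~\eqref{weak} follows from~\eqref{decay} by dominated convergence.
\end{proof}

For $D\in\N$, we fix functions $\zeta_\beta\in C_c^\infty(B_1)$ such that $(x^\alpha,\zeta_\beta)=\delta_{\alpha\beta}$ for $|\alpha|,|\beta|\le D$. They exist by the linear independence of the monomials, and $\zeta_\beta\in\D_{|\beta|}$.

\begin{lemma}\label{lem:poly}
Let $L\in\Lg$, let $I$ be an open interval, and let $u=\sum_{|\alpha|\le d}c_\alpha(t)x^\alpha$, with $d<2s+\gamma$ and $c_\alpha\in C^1(I)$. Suppose that~\eqref{star} holds for all $t\in I$ and $\zeta\in C_c^\infty(B_1)$, where the $P_R$ are polynomials in $(t,x)$ of total degree at most $k-1$. Then $c_\alpha$ is a polynomial of degree at most $\max\{k,d\}-|\alpha|$.
\end{lemma}

\begin{proof}
Let $D:=\max\{k,d\}$ and $|\beta|\le d$. We take $\zeta=\zeta_\beta$ in~\eqref{star}. By~\eqref{mom}, the terms with $|\alpha|\le|\beta|$ tend to $0$, and so
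\begin{equation}\label{rec}
c_\beta'(t)=\lim_{R\to+\infty}\Big((P_R(t),\zeta_\beta)-\sum_{|\beta|<|\alpha|\le d}c_\alpha(t)\,(x^\alpha,\eta_RL^*\zeta_\beta)\Big).
\end{equation}
We argue by downward induction on $|\beta|$. The expression in brackets is a polynomial in $t$ of degree at most $D-|\beta|-1$. This property is preserved by pointwise limits.
\end{proof}

\section{Exponential growth of non-polynomial solutions}

The symbol of $L$ may have very little regularity, so we cannot simply multiply the distribution $\hat u$ by $e^{-t\psi}$. We work instead in a weighted algebra.

Fix $p\in[1,+\infty]$, with conjugate exponent $p'$, and a number $m$ such that $\kappa:=m-n/p'>0$. Set
\[
\norm{g}_X:=\norm{\jp{x}^mg}_{L^p},\qquad\norm{v}_*:=\norm{\jp{x}^{-m}v}_{L^{p'}},
\]
and let $X$ be the space of complex functions with $\norm{g}_X<+\infty$. By H\"older's inequality, $|(v,g)|\le\norm{v}_*\norm{g}_X$, the space $X$ embeds in $L^1$, and
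\begin{equation}\label{tail}
\int_{B_r^c}|g|\le Cr^{-\kappa}\norm{g}_X\quad\text{for }r\ge1.
\end{equation}
Since $\jp{x_1+\dots+x_j}^m\le j^m\sum_i\jp{x_i}^m$, Young's inequality gives
\begin{equation}\label{conv}
\norm{g_1*\dots*g_j}_X\le j^m\sum_{i=1}^j\norm{g_i}_X\prod_{l\ne i}\norm{g_l}_{L^1}.
\end{equation}
Thus convolution is continuous on $X$. For $g,\varphi\in X$, we may define
\[
e^{-Tg}*\varphi:=\varphi+\sum_{j\ge1}\frac{(-T)^j}{j!}\,g^{*j}*\varphi .
\]
This is a $C^1$ function of $T$ with values in $X$, and its Fourier transform is $e^{-T\hat g}\hat\varphi$.

\begin{lemma}\label{lem:decay}
Let $g\in X$ and $\hat\varphi\in C_c^\infty(\R^n)$. Suppose that $\re\hat g\ge\lambda$ in $\supp\hat\varphi$, for some $\lambda\in\R$. Then there are $C$ and $N$ such that
\[
\norm{e^{-Tg}*\varphi}_X\le CT^Ne^{-\lambda T}\quad\text{for all }T\ge1 .
\]
\end{lemma}

\begin{proof}
Let $r:=T^{1/\kappa}$, $g_1:=g\chi_{B_r}$ and $g_2:=g-g_1$. By~\eqref{tail}, $T\norm{g_2}_{L^1}\le C$. Hence~\eqref{conv} yields
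\begin{equation}\label{big}
\sum_{j\ge1}\frac{T^j}{j!}\norm{g_2^{*j}}_X\le T\norm{g}_X\sum_{j\ge1}\frac{j^{m+1}C^{j-1}}{j!}\le C'T .
\end{equation}
Also, $T|\hat g_2|\le C$, so that $|e^{-T\hat g_1}|\le Ce^{-\lambda T}$ in $\supp\hat\varphi$. The function $\hat g_1$ is smooth, with $|D^\alpha\hat g_1|\le r^{|\alpha|}\norm{g}_{L^1}$. Therefore
\[
\big|D^\alpha(e^{-T\hat g_1}\hat\varphi)\big|\le C_\alpha(Tr)^{|\alpha|}e^{-\lambda T}.
\]
For an integer $J>m+n$, we obtain $|e^{-Tg_1}*\varphi|\le C(Tr)^Je^{-\lambda T}\jp{x}^{-J}$, which bounds the norm of this function in $X$. We conclude by~\eqref{big}, since $e^{-Tg}*\varphi=e^{-Tg_2}*(e^{-Tg_1}*\varphi)$.
\end{proof}

\begin{prop}\label{prop:growth}
Let $L$ be a L\'evy operator, and let $\ell\in\N$ be such that $L^*\zeta\in X$ for all $\zeta\in\D_\ell$. Let $u$ be a real function satisfying~\eqref{weak}. Suppose that $\norm{u(t)}_*$ is locally bounded and that $(u(t),g)$ is continuous in $t<0$ for every $g\in X$.

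If $t_0<0$ and $\xi_0\ne0$ belongs to the support of the Fourier transform of $u(t_0)$, then
\[
\liminf_{t\to-\infty}\frac1{|t|}\log\inf_{P\text{ polynomial}}\norm{u(t)-P}_*\ \ge\ \re\psi(\xi_0).
\]
\end{prop}

\begin{proof}
The space $\D_\ell$ is invariant under translations. We apply~\eqref{weak}, integrated in time, to $\zeta(\cdot-y)$, and we integrate in $y$ against a function $\theta\in X$. Fubini's theorem applies because $|\theta|*|\zeta|$ and $|\theta|*|L^*\zeta|$ belong to $X$. We get
\begin{equation}\label{ext}
\frac d{dt}(u(t),\theta*\zeta)=-(u(t),\theta*L^*\zeta)\quad\text{for all $\theta\in X$ and $\zeta\in\D_\ell$.}
\end{equation}

Let $\lambda<\re\psi(\xi_0)$, and pick $\zeta=\Delta^\ell\rho\in\D_\ell$, with $\rho\in C_c^\infty$ and $\hat\rho(\xi_0)\ne0$. Let $B\not\ni0$ be an open ball centered at $\xi_0$ in which $\hat\zeta\ne0$ and $\re\psi\ge\lambda$. Since $u$ is real, the support of its Fourier transform is symmetric. Hence there is $\varphi$ with $\hat\varphi\in C_c^\infty(B)$ and $(u(t_0),\varphi)\ne0$.

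Take $\chi\in C_c^\infty(B)$ equal to $1$ in $\supp\hat\varphi$. Define the Schwartz function $\sigma$ by $\hat\sigma=\chi/\hat\zeta$, and set
\[
g:=\sigma*L^*\zeta\in X,\qquad\varphi_T:=e^{-Tg}*\varphi .
\]
Then $\hat g=\chi\overline\psi$, and Lemma~\ref{lem:decay} applies. Moreover, with $\theta:=\varphi_T*\sigma$,
\[
\theta*\zeta=\varphi_T\qquad\text{and}\qquad\theta*L^*\zeta=g*\varphi_T=-\partial_T\varphi_T .
\]
By~\eqref{ext}, both partial derivatives of $(t,T)\mapsto(u(t),\varphi_T)$ equal the continuous function $-(u(t),g*\varphi_T)$. Consequently,
\[
(u(t_0),\varphi)=(u(t),\varphi_{t_0-t})\quad\text{for all }t\le t_0 .
\]

Let $P$ be a polynomial with $\norm{P}_*<+\infty$. It annihilates all translates of $\varphi$, because $\hat\varphi$ vanishes near $0$. By Fubini's theorem, $(P,\varphi_T)=0$. So, for $T:=t_0-t\ge1$,
\[
0<|(u(t_0),\varphi)|\le\norm{u(t)-P}_*\norm{\varphi_T}_X\le CT^Ne^{-\lambda T}\norm{u(t)-P}_* .
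\]
We take the infimum over $P$, let $t\to-\infty$, and then let $\lambda\to\re\psi(\xi_0)$.
\end{proof}

The choice $p=1$ needs no regularity of $\nu$. For continuous solutions, it extends~\cite[Theorem 2.1]{FR} from stable to L\'evy operators, and from polynomial to subexponential growth in time.

\begin{cor}\label{cor:sing}
Let $L$ be a L\'evy operator satisfying~\eqref{ell} and $\int_{B_1^c}|y|^\beta\,d\nu<+\infty$, for some $\beta>0$. Let $u$ be a continuous distributional solution of $\partial_tu+Lu=0$ in $(-\infty,0)\times\R^n$. Suppose that $|u(t,x)|\le C(t)\jp{x}^\beta$, where $C(t)\ge1$ is locally bounded and $\liminf_{t\to-\infty}|t|^{-1}\log C(t)=0$. Then $u$ is a polynomial in $x$.
\end{cor}

\begin{proof}
Take $p=1$, $m=\beta$ and $\ell=0$. The moment condition gives $L^*\zeta\in X$ for all $\zeta\in C_c^\infty$, and $(u(t),g)$ is continuous by dominated convergence. By Proposition~\ref{prop:growth}, the Fourier transform of each $u(t_0)$ is supported in $\{0\}$.
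\end{proof}

\section[Proof of Theorem~\ref{th:main}]{Proof of Theorem~\ref{th:main}\\ Liouville theorem under subexponential growth}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $p=+\infty$ and $m=n+2s+\gamma$, so that $\norm{\cdot}_*=\norm{\cdot}_\gamma$. Fix an integer $\ell\ge\max\{k,\gamma\}$. By~\eqref{decay} and Lemma~\ref{lem:weak}, the assumptions of Proposition~\ref{prop:growth} hold.

In view of~\eqref{ell} and~\eqref{sub}, the Fourier transform of $u(t_0)$ is supported in $\{0\}$ for every $t_0<0$. Thus $u(t_0)$ is a polynomial. Its degree is less than $2s+\gamma$, since it lies in $L^1(d\omega_\gamma)$. By continuity, the same is true for $t_0=0$. The coefficients are the functions $(u(t),\zeta_\beta)$, which are $C^1$ for $t<0$ by Lemma~\ref{lem:weak}.

In the strong case, Lemma~\ref{lem:poly} shows that the coefficients are polynomials in each interval $(-M^{2s},0)$, and hence in $(-\infty,0]$.
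\end{proof}

\section[Proof of Theorem~\ref{th:one}]{Proof of Theorem~\ref{th:one}\\ One-sided Liouville theorem}\label{sec:one}

We will show that the averages of $u$ against a positive, slowly varying weight grow at a small exponential rate. Then $u^+$ cannot be much larger than $u^-$. The difficulty is that the equation does not determine $\partial_tu$, since it only holds up to polynomials. We prove that it does determine the time derivatives of high order.

In this section $L=(-\Delta)^s$, and $X$ corresponds to $p=+\infty$ and $m=n+2s+\gamma$. We denote by $L^j$ the Fourier multiplier $|\xi|^{2sj}$, by $\Sch$ the Schwartz space, and by $\Sch_0$ the space of functions $\phi$ with $\hat\phi\in C_c^\infty(\R^n\setminus\{0\})$.

Fix integers $J>m$ and $N\ge k$ with $2sN>J$. For $j\ge N$ and $\phi\in\Sch$, the function $|\xi|^{2sj}\hat\phi$ has continuous and integrable derivatives up to order $J$. Hence $L^j:\Sch\to X$ is continuous. By scaling,
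\begin{equation}\label{scale}
\big\|L^j[\phi(\cdot/r)]\big\|_X\le r^{m-2sj}\norm{L^j\phi}_X\quad\text{for }r\ge1.
\end{equation}
Given $u$ as in Theorem~\ref{th:one}, we set
\[
a_j^\phi(t):=\big(u(t),(-L)^j\phi\big).
\]
This is defined if $\phi\in\Sch$ and $j\ge N$, and also if $\phi\in\Sch_0$ and $j\ge0$.

\begin{lemma}\label{lem:a}
In both cases, $(a_j^\phi)'=a_{j+1}^\phi$ in $(-\infty,0)$.
\end{lemma}

\begin{proof}
Let $\ell\ge\max\{k,\gamma\}$. Every element of $\Sch_0$ can be written as $\theta*\zeta$, with $\theta\in\Sch$ and $\zeta\in\D_\ell$. Indeed, it suffices to take $\zeta=\Delta^\ell\rho$, where $\rho$ is a sufficiently concentrated mollifier. Since $L$ preserves $\Sch_0$, the claim for $\phi\in\Sch_0$ follows from~\eqref{ext}.

Now let $j\ge N$ and $\hat\phi\in C_c^\infty(\R^n)$. Take $\vartheta\in\Sch$ with $\hat\vartheta=1$ near $0$. Then $\phi_r:=\phi-r^{-n}\vartheta(\cdot/r)*\phi$ belongs to $\Sch_0$. By~\eqref{conv} and~\eqref{scale}, $L^i\phi_r\to L^i\phi$ in $X$ as $r\to+\infty$, for every $i\ge N$. Thus $a_i^{\phi_r}\to a_i^\phi$ locally uniformly, and the claim holds for $\phi$. Such functions $\phi$ are dense in $\Sch$, which gives the general case.
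\end{proof}

\begin{lemma}\label{lem:high}
There is $N'\ge N$ such that $\frac{d^{N'}}{dt^{N'}}(u(t),\phi)=a_{N'}^\phi(t)$ in $(-\infty,0)$, for every $\phi\in\Sch$.
\end{lemma}

\begin{proof}
For $\tau>0$, set $D_\tau f(t):=f(t)-f(t-\tau)$ and $I_\tau f(t):=\int_{t-\tau}^tf$, so that $D_\tau f=I_\tau f'$. Define the tempered distribution $W(t)$ by
\[
(W(t),\phi):=D_\tau^N(u,\phi)(t)-I_\tau^Na_N^\phi(t).
\]
By Lemma~\ref{lem:a}, $W(t)$ vanishes on $\Sch_0$, and so it is a polynomial. By~\eqref{scale}, $(W(t),\phi(\cdot/r))=O(r^m)$ as $r\to+\infty$, for all $\phi\in\Sch$. Hence its degree is at most $d:=\lfloor m-n\rfloor$. Its coefficients $(W(t),\zeta_\beta)$ are $C^1$, by Lemmata~\ref{lem:weak} and~\ref{lem:a}. We claim that they are polynomials in $t$.

First we smooth the cut-offs. Take $\mu\in C_c^\infty((1,3/2))$ with $\mu\ge0$ and $\int\mu=1$. For $r\ge2$, let
\[
\widetilde\eta_r(x):=\int\eta_{r\sigma}(x)\,\mu(\sigma)\,d\sigma=\frac1r\int\eta(\sigma)\,\mu\Big(\frac{|x|-\sigma}r\Big)\,d\sigma .
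\]
This is a family of smooth cut-offs, and $|D^j\widetilde\eta_r|\le C_jr^{-j}$.

Fix $\zeta\in C_c^\infty(B_1)$ and $t<0$, and put $\phi_r:=\widetilde\eta_rL\zeta\in C_c^\infty(\R^n)$. We take $M$ with $M^{2s}>|t|+N\tau$ and apply $D_\tau^N$ to~\eqref{star}. This removes $P_R$, since $N\ge k$. Averaging in $R$, we get
\begin{equation}\label{avg}
\frac d{dt}D_\tau^N(u,\zeta)+D_\tau^N(u,\phi_r)\to0\quad\text{as }r\to+\infty .
\end{equation}

Next, $|D^jL\zeta(x)|\le C_j|x|^{-n-2s-j}$ for $|x|\ge2$. Therefore
\[
\phi_{2r}-\phi_r=r^{-n-2s}\theta_r(\cdot/r),
\]
where the functions $\theta_r$ are supported in $\overline B_4$ and form a bounded subset of $\Sch$. By~\eqref{scale}, $\norm{L^N(\phi_{2r}-\phi_r)}_X\le Cr^{\gamma-2sN}$, and the exponent is negative. Also, $\phi_r\to L\zeta$ in $L^2$, so that $L^N\phi_r\to L^{N+1}\zeta$ as distributions. Summing over the scales $2^ir$, we find that $L^N\phi_r\to L^{N+1}\zeta$ in $X$. In other words, $a_N^{\phi_r}\to-a_{N+1}^\zeta$ locally uniformly. Together with~\eqref{avg} and Lemma~\ref{lem:a}, this gives
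\[
\frac d{dt}(W(t),\zeta)+(W(t),\widetilde\eta_rL\zeta)\to0\quad\text{as }r\to+\infty .
\]

We can now apply Lemma~\ref{lem:poly} to $W$, with $k=0$ and with $\gamma+1$ in place of $\gamma$. It follows that $W$ is a polynomial in $t$ of degree at most $d$. Hence $D_\tau^{d+1}W=0$. With $N':=N+d+1$, which does not depend on $\tau$, this reads
\[
D_\tau^{N'}(u,\phi)=I_\tau^{N'}a_{N'}^\phi .
\]
Dividing by $\tau^{N'}$ and letting $\tau\to0$, we obtain the desired identity in the sense of distributions. It holds classically because $a_{N'}^\phi$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Take $\phi\in\Sch$ with $\phi\ge0$, $\phi\not\equiv0$ and $\supp\hat\phi\subset B_1$. For $j\ge N$, the derivatives of $|\xi|^{2sj}\hat\phi$ up to order $J$ are bounded by $Cj^J$. Hence $\norm{L^j\phi}_X\le Cj^J\le C'2^j$.

Fix $r\ge1$, and set
\[
w:=\jp{\cdot}^{-m}*\phi(\cdot/r),\qquad E(t):=(u(t),w).
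\]
Then $C_r^{-1}\jp{x}^{-m}\le w(x)\le C_r\jp{x}^{-m}$. We apply Lemmata~\ref{lem:a} and~\ref{lem:high} to the translates of $\phi(\cdot/r)$ and use Fubini's theorem, as in~\eqref{ext}. It follows that $E$ is smooth in $(-\infty,0)$, and that for all $j\ge N'$
\[
E^{(j)}(t)=\Big(u(t),\ \jp{\cdot}^{-m}*(-L)^j[\phi(\cdot/r)]\Big).
\]
By~\eqref{conv} and~\eqref{scale},
\[
|E^{(j)}(t)|\le C_r(2r^{-2s})^j\norm{u(t)}_\gamma\quad\text{for all }j\ge N' .
\]
Since $\norm{u(t)}_\gamma$ is locally bounded, the Taylor series of $E$ at $t=-1$ converges to $E$ in $(-\infty,0)$. Estimating its terms, we find $|E(t)|\le C_re^{2r^{-2s}|t|}$ for $t\le-1$, where $C_r$ now depends on $u$ as well.

As $|u|=u+2u^-$, we deduce that
\[
\norm{u(t)}_\gamma\le C_r\big(E(t)+2(u^-(t),w)\big)\le C_r'\big(e^{2r^{-2s}|t|}+\norm{u^-(t)}_\gamma\big).
\]
By~\eqref{one}, the lower limit in~\eqref{sub} is at most $2r^{-2s}$. Since $r$ is arbitrary, \eqref{sub} holds, and Theorem~\ref{th:main} applies.
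\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Let $u$ be $s$-caloric modulo $k$ and satisfy~\eqref{sub}. By Theorem~\ref{th:main}, $u=\sum_{|\alpha|\le d(k,s)}c_\alpha(t)x^\alpha$. If $|\beta|\ge k$, then $\zeta_\beta\in\D_k$. By~\eqref{weak} and the last statement of Lemma~\ref{lem:ker}, $c_\beta'=-(u,L\zeta_\beta)=0$. This is the form claimed in i).

In the strong case, we run the induction in~\eqref{rec} starting from $|\beta|=k-1$. It shows that $c_\beta$ has degree at most $k-|\beta|$ for $|\beta|\le k-1$, as claimed in ii). For standard cut-offs, \eqref{one} implies~\eqref{sub} by Theorem~\ref{th:one}.

For the converse, let $|\alpha|\le d(k,s)$ and $j:=\min\{|\alpha|,k\}$, so that $|\alpha|<j+2s$. By~\eqref{taylor}, in $B_M$ the function $L(\eta_Rx^\alpha)$ is the sum of a polynomial of degree at most $j-1$ and of a continuous function which converges uniformly to some $F$. If $\zeta\in\D_j$ is supported in $B_M$, then $(F,\zeta)=(x^\alpha,L\zeta)=0$ by Lemma~\ref{lem:ker}. So $F$ is itself a polynomial of degree at most $j-1$.

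Thus $L(\eta_Rx^\alpha)$ is a polynomial of degree at most $\min\{|\alpha|,k\}-1$, up to an error which tends to $0$ uniformly in $B_M$. Multiplying by $c_\alpha(t)$ and summing, we see that the functions in i) and ii) satisfy Definition~\ref{def}, in the ordinary and in the strong sense respectively. The growth conditions are clear.
\end{proof}

\section[Proof of Theorem~\ref{th:counter}]{Proof of Theorem~\ref{th:counter}\\ Failure of the Liouville theorem}\label{sec:counter}

Let $L$ be as in~\eqref{W}. The idea is that a wave placed at distance $2^j$ from the origin can resonate with the $j$th term of the kernel, and so produce an almost arbitrary effect near the origin.

Write $z=(z',z_n)$, $\Phi(z):=z_n^2/|z|^2$ and $N_j:=2^j$. Then
\begin{equation}\label{grad}
\nabla\Phi(z)=\frac{2z_n}{|z|^4}\big(-z_nz',\,|z'|^2\big).
\end{equation}
Fix an open ball $U$ whose closure lies in $\{1<|z|<2,\ z'\ne0,\ z_n>0\}$. Note that $\nabla\Phi\ne0$ in $\overline U$. For a complex-valued $\phi\in C_c^\infty(U)$, define
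\[
v_j[\phi](y):=N_j^{2s+\gamma}\re\Big(\phi(y/N_j)\,e^{iN_j\Phi(y)}\Big),\qquad
F[\phi](x):=-\frac\varepsilon2\re\int\frac{\phi(z)}{|z|^{n+2s}}\,e^{i\nabla\Phi(z)\cdot x}\,dz .
\]
The function $v_j[\phi]$ is smooth and supported in $\{N_j<|y|<N_{j+1}\}$.

\begin{lemma}\label{lem:res}
As $j\to+\infty$, $Lv_j[\phi]\to F[\phi]$ locally uniformly in $\R^n$.
\end{lemma}

\begin{proof}
Let $x\in B_M$, and let $N=N_j$ be large. By homogeneity,
\[
Lv_j[\phi](x)=-N^\gamma\re\int\phi(z)e^{iN\Phi(z)}K(z-x/N)\,dz
=-N^\gamma\re\Big(I(0)+\frac\varepsilon2\sum_{l\ge1}N_l^{-\gamma}\big(I(N_l)+I(-N_l)\big)\Big),
\]
where
\[
I(\lambda):=\int\frac{\phi(z)}{|z-x/N|^{n+2s}}\,e^{i(N\Phi(z)+\lambda\Phi(z-x/N))}\,dz .
\]
We have $N(\Phi(z)-\Phi(z-x/N))\to\nabla\Phi(z)\cdot x$ uniformly in $U\times B_M$. So the term with $\lambda=-N$ converges uniformly to $F[\phi](x)$.

For all the other values of $\lambda$ in the sum, including $0$, we have $|N+\lambda|\ge\frac12\max\{N,|\lambda|\}$. We write the phase as $(N+\lambda)\Psi$, with
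\[
\Psi(z):=\Phi(z)+\frac\lambda{N+\lambda}\big(\Phi(z-x/N)-\Phi(z)\big).
\]
As $N\to+\infty$, $\Psi\to\Phi$ in $C^\infty(\overline U)$, uniformly in $\lambda$ and $x$. In particular, $|\nabla\Psi|\ge c>0$. We integrate by parts $J$ times with the operator $|\nabla\Psi|^{-2}\nabla\Psi\cdot\nabla$. This gives $|I(\lambda)|\le C_JN^{-J}$, with $C_J$ independent of $\lambda$ and $x$. Since $\sum_lN_l^{-\gamma}<+\infty$, these terms contribute $O(N^{\gamma-J})$ in total, and we take $J>\gamma$.
\end{proof}

\begin{lemma}\label{lem:dense}
For every $M$, the real vector space $\{F[\phi]:\phi\in C_c^\infty(U)\}$ is dense in $C(\overline B_M)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a real signed measure on $\overline B_M$ which annihilates this space. Using both $\phi$ and $i\phi$, we see that $\hat\mu(-\nabla\Phi(z))=0$ for $z\in U$. This function of $z$ is real analytic in $\R^n\setminus\{0\}$, which is connected since $n\ge2$. Hence it vanishes identically.

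Let $\xi'\ne0$ and $\xi_n>0$. By~\eqref{grad}, at the point $z=(-\xi_n\xi'/|\xi'|,|\xi'|)$ the gradient of $\Phi$ is a positive multiple of $\xi$. Since $\nabla\Phi$ is homogeneous of degree $-1$, its range contains $\xi$. So the entire function $\hat\mu$ vanishes in an open subset of $\R^n$, and $\mu=0$. The Hahn--Banach theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Let $g_j:=\min\{1,\,G(N_j)N_j^{-2s-\gamma}\}$. Since $G$ is non-decreasing, the divergence of the integral implies that
\begin{equation}\label{div}
\sum_jg_j=+\infty .
\end{equation}

We construct functions $u_q\in C_c^\infty(\R^n)$ inductively. Let $u_0\in C_c^\infty(B_1)$ be non-zero, with $|u_0|\le G(0)$. Given $u_{q-1}$, Lemma~\ref{lem:dense} provides $\phi_q$ such that
\[
|Lu_{q-1}+F[\phi_q]|\le1/q\quad\text{in }B_q .
\]
By Lemma~\ref{lem:res}, there is $j_q\ge1$, larger than all the indices used so far, such that
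\[
|Lv_j[\phi_q]-F[\phi_q]|\le1/q\quad\text{in $B_q$, for all }j\ge j_q .
\]
By~\eqref{div}, we can choose a finite set $J_q\subset\{j\ge j_q\}$ and numbers $\theta_j\ge0$ such that
\begin{equation}\label{theta}
\sum_{j\in J_q}\theta_j=1\qquad\text{and}\qquad\theta_j\norm{\phi_q}_{L^\infty}\le g_j/q\quad\text{for all }j\in J_q .
\end{equation}
We set $u_q:=u_{q-1}+\sum_{j\in J_q}\theta_jv_j[\phi_q]$.

Let $\widetilde u$ be obtained by adding to $u_{q-1}$ only some of these terms, with total weight $\vartheta\in[0,1]$. The two estimates above give
\[
|L\widetilde u|\le(1-\vartheta)|Lu_{q-1}|+2\vartheta/q\quad\text{in }B_q .
\]
Taking $\vartheta=1$, we see that $|Lu_q|\le2/q$ in $B_q$, for all $q\ge1$. Hence, for $q\ge2$ and any $\vartheta$,
\begin{equation}\label{part}
|L\widetilde u|\le2/(q-1)\quad\text{in }B_{q-1}.
\end{equation}

Let $u:=\lim_qu_q$. The summands are supported in disjoint dyadic annuli, so $u$ is smooth. It is not a polynomial, since it is non-zero and vanishes in $B_2\setminus B_1$. If $j\in J_q$ and $N_j<|y|<N_{j+1}$, then by~\eqref{theta}
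\[
|u(y)|\le\frac1q\min\{N_j^{2s+\gamma},\,G(N_j)\}.
\]
This proves i). Each $\chi_{B_{N_j}}u$ is one of the functions $\widetilde u$ above, for an index $q$ which tends to $+\infty$ with $j$. Thus ii) follows from~\eqref{part}.

Finally, let $k>\gamma$, and let $\eta_R$ be any family of cut-offs. Choose $j$ with $N_j\le R<N_{j+1}$. The function $h:=(\eta_R-\chi_{B_{N_j}})u$ is supported in $\{N_j\le|y|\le4N_j\}$, and $\norm{h}_{L^\infty}=o(N_j^{2s+\gamma})$ by i). We use~\eqref{taylor} with polynomials $\Pi_y$ of degree at most $k-1$. For $x\in B_M$ and large $R$,
\[
Lh(x)=-\int h(y)\Pi_y(x)\,dy+O\big(N_j^{-2s-\gamma}\norm{h}_{L^\infty}\big).
\]
The first term is a polynomial of degree at most $k-1$, and the second tends to $0$ uniformly in $B_M$. Together with ii), this proves iii).
\end{proof}

\appendix
\section{Viscosity solutions are distributional solutions}\label{app}

We recall the standard argument. Let $u\in C(Q_\infty)$, $R>M+1$ and $F\in C(Q_M)$. Suppose that $v:=\eta_Ru$ solves $\partial_tv+(-\Delta)^sv=F$ in $Q_M$ in the viscosity sense. As usual, test functions are replaced by $v$ outside a neighborhood of the contact point.

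Let $0\le\varphi\in C_c^\infty(Q_M)$. Replacing $\eta_R$ by a continuous cut-off changes $F$ by the same continuous function for both notions of solution. We can also multiply $v$ by a cut-off in time equal to $1$ near $\supp\varphi$. So we may assume that $v\in C_c(\R^{1+n})$.

For $z=(t,x)$, let
\[
v^\delta(z):=\sup_{\bar z}\big(v(\bar z)-|z-\bar z|^2/\delta\big).
\]
This function is bounded, Lipschitz and semiconvex, and $v^\delta\to v$ uniformly as $\delta\to0$. By Alexandrov's theorem, it has a second order expansion at almost every $z\in\supp\varphi$. Let $z^*$ attain the supremum at such a point, so that $|z-z^*|\le C\sqrt\delta$. The function $v^\delta(\cdot+z-z^*)+|z-z^*|^2/\delta$ lies above $v$ and touches it at $z^*$. We use its second order Taylor polynomial at $z^*$, plus $|\cdot-z^*|^2$, as a test function in shrinking neighborhoods of $z^*$. For small $\delta$, this yields
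\[
\partial_tv^\delta(z)+(-\Delta)^sv^\delta(z)\le F(z^*).
\]

By semiconvexity, $2v^\delta(t,x)-v^\delta(t,x+y)-v^\delta(t,x-y)\le C_\delta\min\{1,|y|^2\}$. Hence Tonelli's theorem gives $\int\varphi\,(-\Delta)^sv^\delta=\int v^\delta(-\Delta)^s\varphi$. We integrate the last displayed inequality against $\varphi$ and let $\delta\to0$, to obtain
\[
\int v\,\big(-\partial_t\varphi+(-\Delta)^s\varphi\big)\le\int F\varphi .
\]
The same argument applied to $-v$ gives the opposite inequality.

\end{document}
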